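\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\AP}{\mathrm{AP}}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\tp}{tp}

\title{Tight Stationarity and Tree-Like Structures}
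\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foreman and Magidor asked whether every mutually stationary sequence is tightly stationary, and counterexamples have since been added by forcing. We show that in $L$ every increasing $\omega$-sequence of regular cardinals carries a counterexample, in each uncountable cofinality below its first term. The same holds for every sequence with strong limit supremum, provided that $0^\#$ does not exist. We also derive counterexamples on the $\aleph_n$'s from a continuous tree-like scale. It follows that if $\aleph_\omega$ is a strong limit and the two notions agree on some subsequence of the $\aleph_n$'s, then an inner model has a cardinal $\lambda$ in which the Mitchell orders of the smaller cardinals are unbounded.
\end{abstract}

\section{Introduction}

A cardinal of countable cofinality carries no useful club filter. Foreman and Magidor (\cite{FM}) introduced two substitutes for stationarity at such cardinals, both phrased in terms of subalgebras.

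Let $\vec\tau=\la\tau_n\mid n<\omega\ra$ be an increasing sequence of regular cardinals with supremum $\lambda$. The characteristic function of a set $M$ is given by $\chi_M(n)=\sup(M\cap\tau_n)$.

\begin{definition}
Let $\vec S=\la S_n\mid n<\omega\ra$ with $S_n\subseteq\tau_n$, and let $\theta$ be a large regular cardinal.
\begin{enumerate}
\item $\vec S$ is \textbf{mutually stationary} if for every $a:\lambda^{<\omega}\to\lambda$ there is a set $W\subseteq\lambda$, closed under $a$, with $\chi_W\in\prod_nS_n$.
\item $M\prec H_\theta$ is \textbf{tight} for $\vec\tau$ if $\vec\tau\in M$ and every function in $\prod_n(M\cap\tau_n)$ lies pointwise below a function in $M\cap\prod_n\tau_n$.
\item $\vec S$ is \textbf{tightly stationary} if every algebra on $H_\theta$ has a tight elementary substructure $M$ with $\chi_M\in\prod_nS_n$.
\end{enumerate}
We say that $\vec S$ has \textbf{cofinality} $\rho$ if every element of every $S_n$ has cofinality $\rho$.
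\end{definition}

Tightly stationary sequences are mutually stationary, and they satisfy versions of Fodor's lemma and of Solovay's splitting theorem. Foreman and Magidor asked whether every mutually stationary sequence is tightly stationary. As is customary, we consider sequences of a fixed uncountable cofinality.

Counterexamples on the $\aleph_n$'s were forced by Cummings, Foreman and Magidor, and by Foreman and Stepr\=ans (see \cite{CFM2}). This led to the question whether the two notions can agree on at least one sequence of cardinals. Chen and Neeman (\cite{CN}) forced a model in which they agree on none, and showed that a class of Prikry-type forcings preserves this. In the other direction, Ben-Neria (\cite{BN2}) obtained from large cardinals a sequence $\vec\tau$ on which every ground model sequence of stationary sets of fixed cofinality can be made tightly stationary. To our knowledge, it has remained open whether the notions agree in $L$, and whether their agreement has any large cardinal strength.

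The difficulty is that the two requirements on a counterexample conflict. Without large cardinals, the standard way to see that a sequence of uncountable cofinality is mutually stationary is to use internally approachable structures, and these are tight. We resolve the conflict using the following notion of Pereira (\cite{Pereira}).

\begin{definition}
A scale $\la f_\alpha\mid\alpha<\eta\ra$ on $\prod_n\tau_n$ is \textbf{tree-like} if $f_\alpha(n+1)$ determines $f_\alpha(n)$. That is, $f_\alpha(n)=f_\beta(n)$ whenever $f_\alpha(n+1)=f_\beta(n+1)$.
\end{definition}

The closest earlier results are the following two. Chen (\cite{Chen}) used a continuous tree-like scale to build a sequence of stationary sets which is not tightly stationary. Adolf and Ben-Neria (\cite{AB}) proved that such scales exist in canonical inner models, and also in $V$ unless an inner model has measurable cardinals of high Mitchell order. Their key idea is that a single value of a characteristic function identifies a fine structural level, from which the earlier values can be recovered. We use this idea to recover the substructure itself, and this produces mutually stationary sequences. Our results answer both of the questions above, the second at strong limit cardinals.

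\begin{theorem}\label{thm:L}
Assume that $0^\#$ does not exist. Let $\vec\tau$ be an increasing $\omega$-sequence of regular cardinals whose supremum is a strong limit cardinal, and let $\rho<\tau_0$ be regular and uncountable. Then there is a mutually stationary sequence of cofinality $\rho$ on $\vec\tau$, no infinite subsequence of which is tightly stationary.

In particular, in $L$ this holds for all $\vec\tau$ and all regular uncountable $\rho<\tau_0$.
\end{theorem}

Since set forcing does not add $0^\#$, the conclusion persists in every set generic extension of $L$, at all strong limit cardinals of the extension. On the $\aleph_n$'s the anti-large cardinal assumption can be replaced by combinatorial hypotheses.

\begin{theorem}\label{thm:scale}
Assume that $\aleph_\omega$ is a strong limit cardinal, that the approachability property $\AP_{\aleph_\omega}$ holds, and that $\prod_n\aleph_n$ carries a continuous tree-like scale. Then for every $r\geq1$ there is a mutually stationary sequence of cofinality $\aleph_r$ on $\la\aleph_n\mid r<n<\omega\ra$, no infinite subsequence of which is tightly stationary.
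\end{theorem}

Both theorems come from one construction. For each countable set we choose a least substructure containing it, from a suitable class. This substructure cannot contain the characteristic function values of another such substructure, and a small well-founded tree records this fact. By counting, one tree serves for enough countable sets. We let $S_n$ consist of the values at $\tau_n$ of the corresponding substructures. An internally approachable structure meeting infinitely many of the $S_n$ would inherit the well-founded tree, and yet it is closed enough to find a branch through it.

\medskip\noindent The resulting lower bounds are as follows.

\begin{corollary}\label{cor:main}
Suppose that $\sup_n\tau_n$ is a strong limit cardinal, that $\rho<\tau_0$ is regular and uncountable, and that every mutually stationary sequence of cofinality $\rho$ on $\vec\tau$ is tightly stationary. Then:
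\begin{enumerate}
\item $0^\#$ exists.
\item If $\sup_n\tau_n=\aleph_\omega$, then some inner model has a cardinal $\kappa$ such that $\{o(\mu)\mid\mu<\kappa\}$ is unbounded in $\kappa$.
\end{enumerate}
\end{corollary}

We do not obtain a counterexample in ZFC alone, and our method does not apply when $\sup_n\tau_n$ fails to be a strong limit.

\medskip\noindent\textbf{Plan of the paper:} We finish \textbf{this section} with background on scales, substructures and Silver machines. \textbf{Section \ref{sec:main}} carries out the construction from the assumption that the internally approachable structures are tree-like. This assumption is derived from a tree-like scale in \textbf{Section \ref{sec:scale}}, and from the covering lemma in \textbf{Section \ref{sec:cover}}. \textbf{Section \ref{sec:open}} lists some questions.

\subsection{Preliminaries}

We write $g<^*h$ if $g(n)<h(n)$ for all but finitely many $n$. An \textbf{$\omega$-club} in an ordinal $\beta$ is a cofinal subset of $\beta$ which contains the supremum of each of its bounded countable subsets. If $\cf(\beta)>\omega$, then any two $\omega$-clubs in $\beta$ have cofinal intersection.

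\subsubsection{Scales and Approachability}

A \textbf{scale} on $\prod_n\tau_n$ is a $<^*$-increasing and cofinal sequence $\vec f$ of regular length. A function $h$ is an \textbf{exact upper bound} of $\vec f\uhr\delta$ if it is a $<^*$-upper bound, and every $g\in\prod_nh(n)$ satisfies $g<^*f_\alpha$ for some $\alpha<\delta$. Exact upper bounds are unique up to finite changes, and they remain exact when all functions are restricted to an infinite subset of $\omega$. The scale is \textbf{continuous} if $f_\delta$ is an exact upper bound of $\vec f\uhr\delta$ whenever $\cf(\delta)>\omega$.

The \textbf{approachability property} $\AP_\lambda$ says that there is a sequence $\la a_\alpha\mid\alpha<\lambda^+\ra$ such that club many $\delta<\lambda^+$ have a cofinal subset of order type $\cf(\delta)$ whose proper initial segments all appear in $\{a_\alpha\mid\alpha<\delta\}$. It follows from $\square_\lambda$, and from the weak square $\square^*_\lambda$.

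\begin{notation}\label{not:standing}
For the rest of the paper, $\lambda=\sup_n\tau_n$ is a strong limit cardinal, $\rho<\tau_0$ is regular and uncountable, and $\vec f$ is a scale of length $\lambda^+$ on $\prod_n\tau_n$. We will check that such a scale exists in both applications. Put $\mu_m=2^{\tau_m}$, so that $\mu_m^{\aleph_0}=\mu_m<\lambda$.

Fix a regular $\theta>2^\lambda$ and a well-ordering $\lhd$ of $H_\theta$. Let $\HH=(H_\theta;\in,\lhd)$ and $\hh=(H_\lambda;\in,\lhd)$. We write $\Sk$ for the Skolem hull in $\hh$.
\end{notation}

\subsubsection{Internally Approachable and Tree-Like Structures}

Let $M$ be an elementary substructure of $\HH$ or of $\hh$ which has every $\tau_n$ as an element. Define
\[
M[m]=\{h(\nu)\mid h\in M\text{ is a function with domain }\mu_m,\ \nu<\mu_m\}.
\]
It is standard that $M[m]$ is the least elementary substructure containing $M\cup\mu_m$, and that $\chi_{M[m]}(n)=\chi_M(n)$ whenever $\tau_n>\mu_m$. If $M\prec\HH$ and $\vec\tau\in M$, then $M\cap H_\lambda\prec\hh$ and $M[m]\cap H_\lambda=(M\cap H_\lambda)[m]$.

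\begin{lemma}\label{lem:local}
Let $j,m<\omega$. For all sufficiently large $n$, the following holds. If $X,X'\prec\hh$ have every $\tau_i$ as an element and $X\cap\tau_n=X'\cap\tau_n$, then
\[
X\cap H_{\tau_j}=X'\cap H_{\tau_j}\quad\text{and}\quad X[m]\cap\tau_j=X'[m]\cap\tau_j.
\]
Moreover, $X=\Sk(X\cap\lambda)$ for every such $X$.
\end{lemma}

\begin{proof}
We have $|H_{\tau_j}|<\lambda$, and $X\cap H_{\tau_j}$ is the image of $X\cap|H_{\tau_j}|$ under the $\lhd$-least bijection from $|H_{\tau_j}|$ to $H_{\tau_j}$. This gives the first equality and the last assertion. Every element of $X[m]\cap\tau_j$ is a value of a function from $\mu_m$ to $\tau_j$ which lies in $X$. All such functions belong to $H_{\tau_l}$ when $\tau_l>\max\{\mu_m,\tau_j\}$, so the second equality follows from the first, applied to $l$.
\end{proof}

\begin{definition}
Let $\N$ be the family of all $N\prec\HH$ such that $\vec\tau,\vec f\in N$, $\rho\subseteq N$, $|N|=\rho$, and $N$ is the union of an increasing chain $\la N_i\mid i<\rho\ra$ of sets which are elements of $N$.
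\end{definition}

The family $\N$ includes all internally approachable structures of length and size $\rho$ which contain $\vec\tau$ and $\vec f$. In particular, every countable subset of $H_\theta$ is contained in a member of $\N$.

\begin{lemma}\label{lem:IA}
Let $N\in\N$. Then $N$ is tight for $\vec\tau$, and $\cf(\chi_N(n))=\rho$ for every $n$. Each $N[m]$ is closed under $\omega$-sequences. In particular, $N[m]\cap\tau_n$ is an $\omega$-club in $\chi_N(n)$ whenever $\tau_n>\mu_m$.
\end{lemma}

\begin{proof}
The functions $\chi_{N_i}$ belong to $N\cap\prod_n\tau_n$, and every countable subset of $N$ is contained in some $N_i$. This gives the first two assertions. A countable subset of $N[m]$ is contained, for some $i$, in the set $B$ of all values of functions in $N_i$ with domain $\mu_m$. The set ${}^\omega B$ belongs to $N$ and has size at most $\mu_m$, so it is contained in $N[m]$.
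\end{proof}

\begin{fact}[Foreman--Magidor \cite{FMweak}; see also {\cite[Section 2]{BN2}}]\label{fact:AP}
Assume $\AP_\lambda$. There is a club $C\subseteq\lambda^+$ such that every $\delta\in C$ of cofinality $\rho$ equals $\sup(N\cap\lambda^+)$ for some $N\in\N$.
\end{fact}

The next lemma is a standard consequence of the analysis of tight structures in \cite{CFM1}.

\begin{lemma}\label{lem:tight}
Assume $\AP_\lambda$, let $C$ be as in Fact \ref{fact:AP}, and let $A\subseteq\omega$ be infinite. Suppose that $M\prec\HH$ contains $\vec f$ and $C$, that $M$ is tight for $\la\tau_n\mid n\in A\ra$, and that $\cf(\chi_M(n))=\rho$ for all $n\in A$. Then there is $N\in\N$ with $\chi_N(n)=\chi_M(n)$ for all but finitely many $n\in A$.
\end{lemma}

\begin{proof}
Let $\delta=\sup(M\cap\lambda^+)$. For $\alpha\in M\cap\lambda^+$ and $n\in A$ we have $f_\alpha(n)<\chi_M(n)<\tau_n$. As $\vec f$ is a scale, $\delta<\lambda^+$, and hence $\delta\in C$. By tightness and elementarity, $\chi_M$ is an exact upper bound of $\vec f\uhr\delta$ on $A$. The product $\prod_{n\in A}\chi_M(n)$ has a $<^*$-increasing cofinal sequence of length $\rho$, so $\cf(\delta)=\rho$.

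Take $N\in\N$ with $\sup(N\cap\lambda^+)=\delta$. Since $N$ is tight, $\chi_N$ is also an exact upper bound of $\vec f\uhr\delta$. The conclusion follows by uniqueness.
\end{proof}

We can now state the property on which the construction rests.

\begin{definition}\label{def:TL}
$\N$ is \textbf{tree-like} if there is an assignment $N\mapsto m(N)<\omega$ on $\N$ such that for all $N,N'\in\N$, all $m\geq m(N),m(N')$, and all $n$ with $\tau_n>\mu_m$,
\[
\chi_N(n)=\chi_{N'}(n)\quad\Longrightarrow\quad N[m]\cap\tau_n=N'[m]\cap\tau_n.
\]
\end{definition}

\subsection{Silver machine primer}

This material is used only in Section \ref{sec:cover}. We fix Silver's machine $\M$ for $L$, as presented in \cite[Chapter IX]{Devlin}. It is a structure on the ordinals with countably many partial finitary functions. Let $\M_\eta$ be its restriction to $\eta$. For $A\subseteq\eta$, let $\M_\eta[A]$ be the closure of $A$ under the functions of $\M_\eta$. These hulls increase with $\eta$ and $A$. If $\eta$ is a limit ordinal, then $\M_\eta[A]=\bigcup_{\zeta<\eta}\M_\zeta[A\cap\zeta]$.

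\begin{fact}[Silver]\label{fact:machine}
The map $\eta\mapsto\M_\eta$ is absolute for transitive models of $\mathrm{ZFC}^-$, and it has the following properties.
\begin{enumerate}
\item (Condensation) If $K\subseteq\eta$ is closed under the functions of $\M_\eta$, then the order isomorphism $c:K\to\bar\eta$ onto an ordinal is an isomorphism between the induced substructure and $\M_{\bar\eta}$.
\item (Finiteness) For every $\eta$ there is a finite $H\subseteq\eta$ such that $\M_{\eta+1}[A]\subseteq\M_\eta[(A\cap\eta)\cup H]\cup\{\eta\}$ for all $A\subseteq\eta+1$.
\item If a limit ordinal $\beta$ is singular in $L$, then there are $\eta\geq\beta$, $\alpha<\beta$ and a finite $p\subseteq\eta$ such that $\M_\eta[\alpha\cup p]\cap\beta$ is cofinal in $\beta$.
\end{enumerate}
\end{fact}

Clause (3) is the consequence of the machine's Skolem property that we need. In the situation of (1), the map $c$ carries $\M_\eta[A]$ onto $\M_{\bar\eta}[c``A]$ for $A\subseteq K$. It also carries $\M_\zeta[A]$ onto $\M_{c(\zeta)}[c``A]$ for $\zeta\in K$ and $A\subseteq K\cap\zeta$.

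Finite sets of ordinals are well-ordered by putting $q<p$ when $\max(p\triangle q)\in p$. A collapse $c$ preserves this order and satisfies $c``p\leq p$.

A pair $(\eta,p)$ as in clause (3) \textbf{singularizes} $\beta$. Let $s(\beta)$ be the lexicographically least such pair. If $s(\beta)=(\eta,p)$ and $\alpha<\beta$, put
\[
P(\beta,\alpha)=\M_\eta[\alpha\cup p]\cap\beta.
\]
This set has size at most $|\alpha|+\aleph_0$.

\section{Separating Mutual from Tight Stationarity}\label{sec:main}

This section proves the following result, under the conventions of Notation \ref{not:standing}.

\begin{theorem}\label{thm:main}
Suppose that $\N$ is tree-like. Then there is a mutually stationary sequence $\vec S$ of cofinality $\rho$ on $\vec\tau$ such that, for every $N\in\N$, the set $\{n\mid\chi_N(n)\in S_n\}$ is finite. If $\AP_\lambda$ also holds, then no infinite subsequence of $\vec S$ is tightly stationary.
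\end{theorem}

\subsection{Paths}

Fix an assignment $N\mapsto m(N)$ as in Definition \ref{def:TL}, and let $\N_k=\{N\in\N\mid m(N)\leq k\}$.

\begin{lemma}\label{lem:k}
There is $k$ such that every countable subset of $H_\lambda$ is contained in a member of $\N_k$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample $u_k$ for each $k$, and take $N\in\N$ containing $\bigcup_ku_k$. Then $u_{m(N)}\subseteq N\in\N_{m(N)}$, a contradiction.
\end{proof}

Fix such a $k$. Let $\mu=\mu_k$, and let $\ell$ be least with $\tau_\ell>\mu$. The paths, and the functions $z$ and $\zeta$ below, are indexed by the integers $n\geq\ell$.

For $n\geq\ell$ let $D_n=\{\chi_N(n)\mid N\in\N_k\}$. The sets $D_n$ are pairwise disjoint. For $\beta\in D_n$ put
\[
Y_\beta=N[k]\cap\tau_n,\qquad\text{where }N\in\N_k\text{ and }\chi_N(n)=\beta.
\]
Since $\N$ is tree-like, this does not depend on the choice of $N$. The set $Y_\beta$ is cofinal in $\beta$ and has size $\mu$. Fix a bijection $e_\beta:\mu\to Y_\beta$.

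\begin{definition}
A \textbf{path} is a sequence $b\in\prod_{n\geq\ell}D_n$ with $Y_{b(n)}=Y_{b(n+1)}\cap\tau_n$ for all $n\geq\ell$. Finite paths, indexed by intervals $[\ell,l)$, are defined in the same way. For a path $b$ let
\[
X_b=\Sk\Big(\bigcup_nY_{b(n)}\Big).
\]
\end{definition}

Every $N\in\N_k$ gives a path, namely $\chi_N\uhr[\ell,\omega)$. A finite path is determined by its last entry, so every finite path is an initial segment of a path of this form. An infinite path, however, need not come from any member of $\N$.

\begin{lemma}\label{lem:path}
Let $b$ be a path.
\begin{enumerate}
\item $X_b\cap\tau_n=Y_{b(n)}$ for all $n\geq\ell$. In particular, $\chi_{X_b}(n)=b(n)$ for these $n$, and every $\tau_i$ belongs to $X_b$.
\item For each $j$, every $\omega$-sequence of elements of $X_b\cap H_{\tau_j}$ belongs to $X_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in X_b\cap\lambda$ be definable in $\hh$ from a finite set $p\subseteq\bigcup_nY_{b(n)}$. Choose $n\geq\ell$ with $p\cup\{\xi\}\subseteq\tau_n$, and $N\in\N_k$ with $\chi_N(n)=b(n)$. Then $p\subseteq N[k]\cap H_\lambda\prec\hh$, so $\xi\in N[k]\cap\tau_n=Y_{b(n)}$. This proves (1).

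For (2), take $n$ large and $N$ as before. By Lemma \ref{lem:local}, $X_b\cap H_{\tau_j}=N[k]\cap H_{\tau_j}$. Both $N[k]$ and $H_{\tau_j}$ are closed under $\omega$-sequences.
\end{proof}

\subsection{Least paths and their types}

Let $z\in\prod_{n\geq\ell}\tau_n$. A finite or infinite path $b$ \textbf{captures} $z$ if $z(n)\in Y_{b(n)}$ for all $n$ in the domain of $b$. Let $T_z$ be the tree of finite paths which capture $z$. Its infinite branches are the paths which capture $z$, and by Lemma \ref{lem:k} there is at least one.

\begin{definition}
Suppose that the path $b$ captures $z$. The \textbf{type} $\tp(b,z)$ is the pair $(\zeta,R)$, where $\zeta(n)=e_{b(n)}^{-1}(z(n))$, and $R$ is the tree of all finite sequences $\la\nu_n\mid\ell\leq n<l\ra$ of ordinals below $\mu$ such that
\[
\la e_{b(n)}(\nu_n)\mid\ell\leq n<l\ra\in T_z.
\]
\end{definition}

There are at most $2^\mu$ types. We will use two further observations.
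\begin{itemize}
\item[(T1)] $R$ has an infinite branch if and only if $T_z$ has an infinite branch all of whose entries belong to $X_b$.
\item[(T2)] The restrictions of $\zeta$ and $R$ to the indices below $l$ depend only on $b\uhr l$ and $z\uhr l$.
\end{itemize}

For each $z$, choose a path $b_z$ which captures $z$ and for which $b_z(\ell)$ is as small as possible. Write $X_z=X_{b_z}$ and $\tp(z)=\tp(b_z,z)$.

\begin{lemma}\label{lem:wf}
If $\tp(z)=(\zeta,R)$, then $R$ has no infinite branch.
\end{lemma}

\begin{proof}
Otherwise (T1) gives a path $y$ which captures $z$ and satisfies $y(\ell)\in X_z\cap\tau_\ell$. Then $y(\ell)<b_z(\ell)$, contrary to the choice of $b_z$.
\end{proof}

For $n\geq\ell$, the function $Y^n=\la Y_\beta\mid\beta\in D_n\ra$ is an element of $H_\lambda$. Let
\[
Z=\Big\{z\in\prod_{n\geq\ell}\tau_n\ \Big|\ Y^n\in\Sk(\rng z)\text{ for all }n\geq\ell\Big\}.
\]
Each element of $H_\lambda$ is definable in $\hh$ from finitely many ordinals, and each countable subset of $\lambda$ is contained in the range of some $z$. So for every countable $u\subseteq H_\lambda$ there is $z\in Z$ with $u\subseteq\Sk(\rng z)\subseteq X_z$.

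Fix $m^*$ with $\mu_{m^*}\geq2^\mu$.

\begin{lemma}\label{lem:type}
There is a type $t$ such that for every countable $u\subseteq H_\lambda$ there is $z\in Z$ with $\tp(z)=t$ and $u\subseteq X_z[m^*]$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample $u_t$ for each type $t$, and let $B=\bigcup_tu_t$. Then $|B|\leq\mu_{m^*}$. The sets $B\cap H_{\tau_j}$, for $j<\omega$, are elements of $H_\lambda$, so there is $z\in Z$ such that they all belong to $X_z$. Each has size at most $\mu_{m^*}$, and is therefore contained in $X_z[m^*]$. Thus $u_{\tp(z)}\subseteq B\subseteq X_z[m^*]$, a contradiction.
\end{proof}

\subsection{The sequence}

Fix a type $t=(\zeta,R)$ as in Lemma \ref{lem:type}. By Lemma \ref{lem:wf}, $R$ has no infinite branch. Define
\[
S_n=\begin{cases}
\{b_z(n)\mid z\in Z\text{ and }\tp(z)=t\}&\text{if }\tau_n>\mu_{m^*},\\
\{\beta<\tau_n\mid\cf(\beta)=\rho\}&\text{otherwise.}
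\end{cases}
\]
By Lemma \ref{lem:IA}, $\vec S$ has cofinality $\rho$.

\begin{proposition}\label{prop:MS}
$\vec S$ is mutually stationary.
\end{proposition}

\begin{proof}
Given $a:\lambda^{<\omega}\to\lambda$, apply Lemma \ref{lem:type} to
\[
u=\{a\cap(\tau_j^{<\omega}\times\tau_j)\mid j<\omega\}.
\]
We obtain $z\in Z$ of type $t$ such that $W^*=X_z[m^*]\cap\lambda$ is closed under $a$. We have $\mu_{m^*}\subseteq W^*$, and $\chi_{W^*}(n)=b_z(n)\in S_n$ whenever $\tau_n>\mu_{m^*}$.

It remains to adjust the finitely many other coordinates. Build an increasing chain $\la W_i\mid i<\rho\ra$ of subsets of $W^*$, each of size $\rho$ and closed under $a$, such that:
\begin{itemize}
\item $W_0\cap\tau_n$ is cofinal in $b_z(n)$ whenever $\tau_n>\mu_{m^*}$;
\item $\chi_{W_i}(n)+1\in W_{i+1}$ whenever $\tau_n\leq\mu_{m^*}$.
\end{itemize}
Then $W=\bigcup_iW_i$ is closed under $a$, and $\chi_W\in\prod_nS_n$.
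\end{proof}

\begin{proposition}\label{prop:notIA}
If $N\in\N$, then $\chi_N(n)\in S_n$ for only finitely many $n$.
\end{proposition}

\begin{proof}
Suppose not. Fix $m\geq m(N),k,m^*$. Let $A$ be the infinite set of all $n$ such that $\tau_n>\mu_m$ and $\chi_N(n)\in S_n$. For $n\in A$ choose $z_n\in Z$ of type $t$, and $N^n\in\N_k$, such that
\[
b_{z_n}(n)=\chi_{N^n}(n)=\chi_N(n).
\]
Since $\N$ is tree-like,
\begin{equation}\label{eq:agree}
N^n[m]\cap\tau_n=N[m]\cap\tau_n\qquad\text{for all }n\in A.
\end{equation}

\textbf{Step 1: a path of type $t$.} A finite path is determined by its last entry, so $b_{z_n}$ agrees with $\chi_{N^n}$ on $[\ell,n]$. If $n'<n$ are both in $A$, then \eqref{eq:agree} gives
\[
b_{z_n}(n')=\chi_{N^n}(n')=\chi_N(n')=b_{z_{n'}}(n').
\]
Hence the finite paths $b_{z_n}\uhr[\ell,n]$, for $n\in A$, extend one another. Let $b$ be their union, and write $X=X_b$.

Define $z(n)=e_{b(n)}(\zeta(n))$ for $n\geq\ell$. Then $b$ captures $z$. For $n\in A$, the functions $z$ and $z_n$ agree on $[\ell,n]$, because $z_n$ has type $t$. By (T2), $\tp(b,z)=t$.

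For $n\in A$ we have
\[
X\cap\tau_n=X_{z_n}\cap\tau_n=N^n[k]\cap\tau_n.
\]
The first equality and Lemma \ref{lem:local} show that every $Y^j$ belongs to $X$, since it belongs to every $X_{z_n}$. The second equality, Lemma \ref{lem:local} and \eqref{eq:agree} show that
\begin{equation}\label{eq:same}
X[m]\cap\lambda=N[m]\cap\lambda.
\end{equation}
In particular, $X=\Sk(X\cap\lambda)\subseteq N[m]$.

\textbf{Step 2: a branch inside $X[m]$.} The structure $N[m]$ contains $X$ and is closed under $\omega$-sequences. So $z$ and $\la Y^n\mid n\geq\ell\ra$ belong to $N[m]$, and therefore so does $T_z$. This tree has an infinite branch, namely $b$. By elementarity it has an infinite branch $y\in N[m]$. By \eqref{eq:same}, for each $n\geq\ell$ there are a function $h_n\in X$ with domain $\mu_m$ and an ordinal $\nu_n<\mu_m$ such that $y(n)=h_n(\nu_n)$.

\textbf{Step 3: a branch inside $X$.} For $l\geq\ell$, let $U_l$ be the set of all sequences $\la\xi_n\mid\ell\leq n<l\ra$ of ordinals below $\mu_m$ such that
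\[
\la h_n(\xi_n)\mid\ell\leq n<l\ra\in T_z.
\]
The set $U_l$ is definable in $\hh$ from the finitely many parameters $h_n$, $z(n)$, $Y^n$ and $\tau_n$ with $\ell\leq n<l$, together with $\mu_m$. So $U_l\in X$. If $\tau_j>\mu_m$, then all of the sets $U_l$ lie in $H_{\tau_j}$. By Lemma \ref{lem:path}(2), the sequence $\la U_l\mid l\geq\ell\ra$ belongs to $X$.

The tree $\bigcup_lU_l$ has the infinite branch $\la\nu_n\mid n\geq\ell\ra$, which is an element of $H_\lambda$. Since $X\prec\hh$, it has an infinite branch $\la\nu_n'\mid n\geq\ell\ra\in X$. Then $\la h_n(\nu'_n)\mid n\geq\ell\ra$ is an infinite branch of $T_z$ all of whose entries belong to $X$. Since $\tp(b,z)=t$, (T1) gives an infinite branch of $R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is given by Propositions \ref{prop:MS} and \ref{prop:notIA}. Assume $\AP_\lambda$, and suppose that $\la S_n\mid n\in A\ra$ is tightly stationary for some infinite $A$. Take a tight $M\prec\HH$ which contains $\vec f$ and the club $C$ of Fact \ref{fact:AP}, and has $\chi_M(n)\in S_n$ for all $n\in A$. Lemma \ref{lem:tight} gives $N\in\N$ with $\chi_N(n)\in S_n$ for almost all $n\in A$. This contradicts Proposition \ref{prop:notIA}.
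\end{proof}

\section{Tree-like scales and tree-like structures}\label{sec:scale}

In this section $\lambda=\aleph_\omega$, $\rho=\aleph_r$ and $\tau_n=\aleph_{r+n+1}$. Here a tree-like scale suffices, by the familiar fact from pcf theory that substructures of this kind are determined by their characteristic functions (see \cite{Shelah}, \cite{CFM1}).

\begin{proposition}\label{prop:scale}
If $\vec f$ is continuous and tree-like, then $\N$ is tree-like.
\end{proposition}

\begin{proof}
Let $N\in\N$ and $\delta=\sup(N\cap\lambda^+)$. Then $\cf(\delta)=\rho$, and both $\chi_N$ and $f_\delta$ are exact upper bounds of $\vec f\uhr\delta$. Choose $m(N)$ so that $\chi_N(n)=f_\delta(n)$ for all $n\geq m(N)$.

Suppose that $m\geq m(N),m(N')$, that $\tau_n>\mu_m$, and that $\chi_N(n)=\chi_{N'}(n)$. Since $\vec f$ is tree-like, $\chi_N(j)=\chi_{N'}(j)$ whenever $m\leq j\leq n$. Write $\mu_m=\tau_l$, so that $m<l<n$. We show by induction on $j\in[l,n]$ that
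\[
N[m]\cap\tau_j=N'[m]\cap\tau_j.
\]
For $j=l$ both sides equal $\tau_l$. Assume the equality for some $j<n$. By Lemma \ref{lem:IA}, $N[m]\cap\tau_{j+1}$ and $N'[m]\cap\tau_{j+1}$ are $\omega$-clubs in the same ordinal, which has cofinality $\rho$. So they have cofinally many common elements $\gamma>0$. For such a $\gamma$, the $\lhd$-least surjection $g:\tau_j\to\gamma$ belongs to both structures. Hence
\[
N[m]\cap\gamma=g``(N[m]\cap\tau_j)=g``(N'[m]\cap\tau_j)=N'[m]\cap\gamma.
\]
The equality for $j+1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Restrict the given scale to the coordinates above $r$. It remains a continuous tree-like scale. Its length is $\aleph_{\omega+1}$, since by Shelah's theorem (\cite{Shelah}) some infinite subproduct of $\prod_n\aleph_n$ carries a scale of that length. Now apply Proposition \ref{prop:scale} and Theorem \ref{thm:main}.
\end{proof}

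For the lower bound we use the following theorem.

\begin{theorem}[Adolf--Ben-Neria {\cite[Theorem 5]{AB}}]\label{thm:AB}
Let $\kappa$ be singular of countable cofinality, and suppose that no inner model $M$ satisfies $\kappa=\sup\{o^M(\mu)\mid\mu<\kappa\}$. Then the product of any increasing $\omega$-sequence of regular cardinals cofinal in $\kappa$ carries a continuous tree-like scale.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:main}(2)]
Suppose that there is no inner model as in the conclusion. By Theorem \ref{thm:AB}, $\prod_n\aleph_n$ carries a continuous tree-like scale.

There is also no inner model with a Woodin cardinal. So the core model $K$ exists and computes the successor of $\aleph_\omega$ correctly (\cite{JS}). The weak square sequence which $K$ has at this cardinal (\cite{Schimmerling}) is then a weak square sequence in $V$, and $\AP_{\aleph_\omega}$ holds.

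Apply Theorem \ref{thm:scale} with $\aleph_r=\rho$, and restrict the resulting sequence to the cardinals named in the corollary. The restriction is mutually stationary and not tightly stationary, contrary to hypothesis.
\end{proof}

\section{Covering and tree-like structures}\label{sec:cover}

We return to an arbitrary sequence $\vec\tau$, and assume that $0^\#$ does not exist. By Jensen's covering lemma (\cite{DJ}), every set $x$ of ordinals is contained in a constructible set of size at most $|x|+\aleph_1$.

A tree-like scale is no longer enough for our argument, since $N\cap\tau_n$ also depends on the behaviour of $N$ at cardinals outside $\vec\tau$. We therefore work directly with the singularizing levels. The analysis follows the usual proofs of the covering lemma and of global square. It was applied to mutual stationarity in \cite{FM} and \cite{KW}, and to scales in \cite[Section 4]{AB}.

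Fix $N\in\N$. Let $\pi:\bar H\to N[0]$ be the inverse of the transitive collapse, and write $\bar\tau_n=\pi^{-1}(\tau_n)$ and $\bar\lambda=\sup_n\bar\tau_n$. We consider only those $n$ with $\tau_n>\mu_0$. For these, $\bar\tau_n$ is regular in $\bar H$, while in $V$ it has cardinality $\mu_0$ and cofinality $\rho<\mu_0$. By the covering lemma it is singular in $L$, so $s(\bar\tau_n)$ is defined.

\begin{lemma}\label{lem:stable}
There are $n_0$ and a pair $(\eta,p)$ such that $s(\bar\tau_n)=(\eta,p)$ for all $n\geq n_0$. Moreover, $\eta\geq\bar\lambda$ is a limit ordinal, $p\cap\bar\lambda=\emptyset$, and $\M_\eta[\bar\tau_{n_0}\cup p]=\eta$.
\end{lemma}

\begin{proof}
Fix $n$ and let $(\eta,p)=s(\bar\tau_n)$. Collapse $\M_\eta[\bar\tau_n\cup p]$ to $\M_{\eta'}$, and let $p'$ be the image of $p$. The collapse is the identity on $\bar\tau_n$, so $(\eta',p')$ also singularizes $\bar\tau_n$. Since $(\eta',p')\leq(\eta,p)$, the two pairs are equal, and hence $\M_\eta[\bar\tau_n\cup p]=\eta$.

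If $\eta<\bar\lambda$, then $\M_\eta\in\bar H$ would witness that $\bar\tau_n$ is singular in $\bar H$. So $\eta\geq\bar\lambda$, and $(\eta,p)$ singularizes $\bar\tau_{n+1}$. Thus $s(\bar\tau_{n+1})\leq s(\bar\tau_n)$, and these pairs are constant from some $n_0$ on.

Let $(\eta,p)$ now be the constant value. If $\xi\in p\cap\bar\lambda$, then $(\eta,p\setminus\{\xi\})$ would singularize $\bar\tau_n$ for large $n$. So $p\cap\bar\lambda=\emptyset$. If $\eta=\eta^-+1$, then $\eta^-\geq\bar\lambda$, and finiteness gives a pair $(\eta^-,q)$ which singularizes $\bar\tau_{n_0+1}$. So $\eta$ is a limit ordinal.
\end{proof}

For $\xi\in p$, collapse $\M_\eta[\xi\cup(p\setminus(\xi+1))]$ to $\M_{\eta_\xi}$, and let $p_\xi$ be the image of $p\setminus(\xi+1)$. This collapse is the identity on $\xi$. The next lemma is the usual solidity argument.

\begin{lemma}\label{lem:solid}
$\eta_\xi<\eta$ for every $\xi\in p$.
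\end{lemma}

\begin{proof}
Otherwise $\M_\eta[\xi\cup p_\xi]=\eta$, so $p\subseteq\M_\eta[q\cup p_\xi]$ for some finite $q\subseteq\xi$. Then $(\eta,q\cup p_\xi)$ singularizes $\bar\tau_{n_0}$. But $p_\xi\leq p\setminus(\xi+1)$ and $q\subseteq\xi$, so $q\cup p_\xi<p$. This contradicts the minimality of $p$.
\end{proof}

\begin{lemma}\label{lem:ladder}
For every $n>n_0$ there is an $\omega$-club $E\subseteq\chi_N(n)$ such that each element of $N[0]\cap\tau_n$ belongs to $P(\gamma,\tau_{n_0})$ for all sufficiently large $\gamma\in E$.
\end{lemma}

\begin{proof}
Write $\alpha=\bar\tau_{n_0}$ and $\bar\tau=\bar\tau_n$, and let $K(\sigma,\gamma)=\M_\sigma[\gamma\cup p]$. Since $\bigcup_{\sigma<\eta}K(\sigma,\alpha)=\eta$, Lemma \ref{lem:solid} allows us to choose $\sigma_0<\eta$ such that:
\begin{itemize}
\item $\bar\tau\cup p\subseteq\sigma_0$;
\item $\eta_\xi\leq\sigma_0$ and $p_\xi\subseteq K(\sigma_0,\alpha)$ for all $\xi\in p$.
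\end{itemize}

If $\sigma_0\leq\sigma<\eta$ and $\gamma<\bar\tau$, then $K(\sigma,\gamma)\cap\bar\tau$ is bounded in $\bar\tau$, by the minimality of $\eta$. The map $\sigma\mapsto\sup(K(\sigma,\alpha)\cap\bar\tau)$ is therefore non-decreasing and cofinal in $\bar\tau$, and so $\cf(\eta)=\rho$. Choose an increasing continuous sequence $\la\sigma_i\mid i<\rho\ra$, cofinal in $\eta$, such that the ordinals $\beta_i=\sup(K(\sigma_i,\alpha)\cap\bar\tau)$ satisfy
\begin{equation}\label{eq:growth}
\sup(K(\sigma_i,\beta_i)\cap\bar\tau)<\beta_{i+1}.
\end{equation}
The sequence $\la\beta_i\mid i<\rho\ra$ is increasing, continuous and cofinal in $\bar\tau$.

Fix a limit ordinal $i<\rho$, and let $K=K(\sigma_i,\beta_i)=\bigcup_{j<i}K(\sigma_j,\beta_j)$. By \eqref{eq:growth}, $K\cap\bar\tau=\beta_i$. Let $c:K\to\tilde\eta$ be the collapse, and $\tilde p=c``p$. Then
\begin{equation}\label{eq:piece}
\M_{\tilde\eta}[\alpha\cup\tilde p]\cap\beta_i=K(\sigma_i,\alpha)\cap\bar\tau,
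\end{equation}
so $(\tilde\eta,\tilde p)$ singularizes $\beta_i$. We claim that $s(\beta_i)=(\tilde\eta,\tilde p)$.

Suppose instead that $(\eta',q')<(\tilde\eta,\tilde p)$, and that $G=\M_{\eta'}[\gamma\cup q']\cap\beta_i$ is cofinal in $\beta_i$ for some $\gamma<\beta_i$. Let $q$ be the preimage of $q'$ under $c$. For all large $j<i$ we have $\gamma\leq\beta_j$ and $q\subseteq K(\sigma_j,\beta_j)$. By \eqref{eq:growth}, it suffices for a contradiction to show that $G\subseteq K(\sigma_j,\beta_j)$ for some $j<i$.

\textbf{Case 1:} $\eta'<\tilde\eta$. Let $\sigma=c^{-1}(\eta')$, so that $\sigma<\sigma_i$. Then $G\subseteq\M_\sigma[\gamma\cup q]$. This set is contained in $K(\sigma_j,\beta_j)$ for all large $j<i$.

\textbf{Case 2:} $\eta'=\tilde\eta$ and $q'<\tilde p$. Then $q<p$. Let $\xi=\max(p\triangle q)\in p$, so that $q=(q\cap\xi)\cup(p\setminus(\xi+1))$. Since $\xi\geq\bar\lambda>\bar\tau$,
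\[
G\subseteq\M_\eta[\gamma\cup q]\cap\bar\tau=\M_{\eta_\xi}[\gamma\cup(q\cap\xi)\cup p_\xi]\cap\bar\tau.
\]
By the choice of $\sigma_0$, the last set is contained in $K(\sigma_j,\beta_j)$ for all large $j<i$.

This proves the claim. Next, $\tilde\eta<\bar\lambda$. Indeed, $\M_{\tilde\eta}[\beta_i\cup\tilde p]=\tilde\eta$, so otherwise $(\tilde\eta,\tilde p)$ would singularize $\bar\tau$, although $\tilde\eta\leq\sigma_i<\eta$. It follows that $\bar H$ computes $s(\beta_i)$ and $P(\beta_i,\alpha)$ correctly. By \eqref{eq:piece},
\[
P(\beta_i,\alpha)=K(\sigma_i,\alpha)\cap\bar\tau.
\]
As $i$ ranges over the limit ordinals below $\rho$, these sets increase and their union is $\bar\tau$. Applying $\pi$, we see that each element of $N[0]\cap\tau_n$ belongs to $P(\pi(\beta_i),\tau_{n_0})$ for all large limit ordinals $i$.

Finally, $N[0]$ is closed under $\omega$-sequences, so $\pi$ is continuous at ordinals of countable cofinality. Hence $E=\{\pi(\beta_i)\mid i<\rho,\ \cf(i)=\omega\}$ is an $\omega$-club in $\chi_N(n)$, and it is as required.
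\end{proof}

\begin{proposition}\label{prop:cover}
If $0^\#$ does not exist, then $\N$ is tree-like.
\end{proposition}

\begin{proof}
For $N\in\N$, let $m(N)$ be the number $n_0$ given by Lemma \ref{lem:stable}. Suppose that $m\geq m(N),m(N')$, that $\tau_n>\mu_m$, and that $\chi_N(n)=\chi_{N'}(n)=\beta$. Note that $n>m(N)$. By symmetry it is enough to show that $N[m]\cap\tau_n\subseteq N'[m]$.

Let $E$ be given by Lemma \ref{lem:ladder} for $N$ and $n$. Both $E$ and $N'[m]\cap\tau_n$ are $\omega$-clubs in $\beta$, so their intersection is cofinal in $\beta$. For large $\gamma$ in this intersection, the set $P(\gamma,\tau_{m(N)})$ belongs to $N'[m]$ and has size at most $\mu_m$. It is therefore contained in $N'[m]$. This shows that $N\cap\tau_n\subseteq N'[m]$.

Now let $h\in N$ be a function with domain $\mu_m$. By the covering lemma and elementarity, there is a constructible set $B\in N$ such that $\rng(h)\cap\tau_n\subseteq B\subseteq\tau_n$ and $|B|\leq\mu_m$. Since $B$ is bounded in $\tau_n$, it belongs to $L_{\tau_n}$. Its position in the canonical well-ordering of $L$ is thus an element of $N\cap\tau_n\subseteq N'[m]$. So $B\in N'[m]$, and hence $B\subseteq N'[m]$. As $h$ was arbitrary, $N[m]\cap\tau_n\subseteq N'[m]$.
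\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L} and Corollary \ref{cor:main}(1)]
Assume that $0^\#$ does not exist and that $\lambda$ is a strong limit. By the covering lemma, $\lambda^{\aleph_0}=\lambda^+$. Any $\lambda$ many functions in $\prod_n\tau_n$ have a $<^*$-upper bound, so this product carries a scale of length $\lambda^+$.

The covering lemma also gives $(\lambda^+)^L=\lambda^+$. So the $\square_\lambda$-sequence of $L$ is a $\square_\lambda$-sequence in $V$, and $\AP_\lambda$ holds. Theorem \ref{thm:L} now follows from Proposition \ref{prop:cover} and Theorem \ref{thm:main}. Its last sentence holds because every limit cardinal of $L$ is a strong limit there. Corollary \ref{cor:main}(1) is the contrapositive.
\end{proof}

\section{Open questions}\label{sec:open}

We end with three directions in which these results might be improved.

\begin{enumerate}
\item The strong limit assumption is used to code algebras by countable subsets of $H_\lambda$, and to count types. Can it be removed from Corollary \ref{cor:main}? In particular, is there a generic extension of $L$ in which $2^{\aleph_1}>\aleph_\omega$ and the two notions agree on the $\aleph_n$'s in cofinality $\aleph_1$?

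\item Does Corollary \ref{cor:main}(2) hold for every sequence $\vec\tau$ with strong limit supremum? By Theorem \ref{thm:main}, it would suffice to prove Proposition \ref{prop:cover} with the core model in place of $L$.

\item The approachability property enters only through Lemma \ref{lem:tight}. Can it be omitted from Theorem \ref{thm:scale}?
\end{enumerate}

\end{document}
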